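\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title{Semistability at infinity of mapping tori of group endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the semistability conjecture for the mapping torus $G$ of an
arbitrary endomorphism of a finitely presented group. The endomorphism
need not be injective, so $G$ is an ascending HNN extension whose base
may be infinitely presented. If the base has one end, then $G$ is simply
connected at infinity.

It follows that every finitely presented group $G$ with non-empty
Bieri-Neumann-Strebel-Renz invariant $\Sigma^2(G)$ is semistable at
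infinity, and that $H^2(G,\Z G)$ is then free abelian. The main tool is
a theorem on homomorphisms to wreath products.
\end{abstract}

\maketitle

\section{Introduction}

A finitely presented group $G$ is \emph{semistable at infinity} if any
two proper rays in its Cayley $2$-complex that define the same end are
properly homotopic. The semistability conjecture predicts that every
finitely presented group has this property; see \cite{Geoghegan} for
background. Semistability implies that $H^2(G,\Z G)$ is free abelian
\cite{GM}, and it is also unknown whether this always holds.

The conjecture holds for groups with an infinite, finitely generated
normal subgroup of infinite index \cite{Mih83}. Semistability is
preserved by amalgamated products and HNN extensions of finitely
presented groups over finitely generated subgroups \cite{MT}. A main
test case is the class of finitely presented ascending HNN extensions of
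finitely generated groups \cite{GGM,LM}. Such a group has a presentation
\begin{equation}\label{pres}
G=\langle\, Y,t \mid R,\ t^{-1}yt=\phi(y)\ \ (y\in Y)\,\rangle ,
\end{equation}
where $\phi$ is an endomorphism of the free group $F$ on a finite set
$Y$, and $R\subseteq F$ is finite. The base is the image $B$ of $F$ in
$G$. It equals $F/K$, where $K$ is the union of the ascending chain
\[
K_n=\phi^{-n}\big(\nc{\phi^i(R) : i\ge 0}\big).
\]
So $B$ can fail to be finitely presented for two reasons: infinitely
many of the images $\phi^i(R)$ may be needed, or the chain $(K_n)$ may
not stabilize. Mihalik proved semistability when $B$ is finitely
presented \cite{Mih85}, and later whenever the chain stabilizes, which
he calls bounded depth \cite{Mih17}.

Here we allow unbounded depth, and assume instead that finitely many of
the images suffice. After enlarging $R$, this means that $\phi$ induces
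an endomorphism of the finitely presented group
$U=\langle Y\mid R\rangle$. Then $G$ is its \emph{mapping torus}
$\langle U,t\mid t^{-1}ut=\phi(u)\ (u\in U)\rangle$. These groups are the
fundamental groups of mapping tori of arbitrary self-maps of finite
connected complexes.

\bigskip
{\bf Theorem A} {\it Let $G$ be the mapping torus of an endomorphism of
a finitely presented group $U$, and let $B$ be the image of $U$ in $G$.
Then

1. $G$ is semistable at infinity, and $H^2(G,\Z G)$ is free abelian;

2. if $B$ has one end, then $G$ is simply connected at infinity.}

\bigskip
For injective endomorphisms both parts are due to Mihalik \cite{Mih85}.
Theorem~A leads to a criterion that does not refer to a splitting.

\bigskip
{\bf Theorem B} {\it Let $G$ be a finitely presented group with a
subgroup $G_0$ of finite index such that $\Sigma^2(G_0)\neq\emptyset$.
Then $G$ is semistable at infinity, and $H^2(G,\Z G)$ is free abelian.}

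\bigskip
We show that the obstruction to semistability of a mapping torus is
carried by homomorphisms to restricted wreath products
$A\wr B=A^{(B)}\rtimes B$. The next result removes this obstruction.

\bigskip
{\bf Theorem C} {\it Let $\phi$ be an endomorphism of a finitely
presented group $U$. Put $N=\bigcup_n\ker\phi^n$ and $B=U/N$. Let $A$ be
any group, and let $c:U\to A\wr B$ be a homomorphism that lifts the
projection $U\to B$. Then $c(\phi^n(N))=1$ for all large $n$.}

\bigskip
Each element of $N$ is killed by some power of $\phi$. The content of
Theorem~C is that, after composing with $c$, one power works for all of
them.

\bigskip
{\it Remark.} We do not settle the semistability conjecture in general,
nor for all groups of the form (\ref{pres}). Presentations in which both
sources of infinitely many relations occur together are covered neither
by \cite{Mih17} nor by Theorem~A.

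\subsection*{Structure of the paper}
Section~\ref{prel} fixes notation. The proof of Theorem~C starts by
lifting $c$ to a group in which only finitely many orbits of pairs of
copies of $A$ commute. Such truncations of wreath products are used in
\cite{Cornulier,GT}. Section~\ref{sparse} restricts the homomorphisms to
these groups by a count of von Neumann dimensions, in the spirit of the
additivity of cost under free products \cite{Gaboriau}.
Section~\ref{splittings} proves an accessibility statement, using a
complexity modelled on Linnell's \cite{Linnell} and Stallings folds as in
\cite{BF}. Theorems~C and~A are proved in Sections~\ref{wreath}
and~\ref{tori}. Section~\ref{example} gives an example, and
Section~\ref{sigma} proves Theorem~B.

\section{Preliminaries on labellings, graph products and trees}\label{prel}

A \emph{labelling} of a $2$-complex by a group $A$ is a function $\beta$
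from oriented edges to $A$ such that reversing an edge inverts its
label. The \emph{holonomy} of an edge path is the product of its labels,
from left to right. A labelling is \emph{flat} if the boundary of every
$2$-cell has trivial holonomy. The holonomy then depends only on the
homotopy class of a path relative to its endpoints.

Let $\Delta$ be a simplicial graph with vertex set $V$. The \emph{graph
product} $\Lambda=\Lambda(\Delta,A)$ is the free product of copies $A_v$
of $A$, for $v\in V$, modulo the relations $[A_v,A_w]=1$ for adjacent
$v,w$. For $\Theta\subseteq V$ the subgroup $\Lambda_\Theta$ generated
by the $A_v$ with $v\in\Theta$ is a retract of $\Lambda$, and is the
graph product over the induced subgraph. Let $\lk v$ be the set of
neighbours of $v$, and let $\st v=\lk v\cup\{v\}$. Then
\begin{equation}\label{amalgam}
\Lambda=\Lambda_{V\setminus\{v\}}*_{\Lambda_{\lk v}}\Lambda_{\st v}.
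\end{equation}
A group acting on $\Delta$ acts on $\Lambda$ by permuting the copies of
$A$.

Actions on trees are without inversions. An element is \emph{elliptic}
if it fixes a vertex. If a finitely generated group acts on a tree, then
it acts cocompactly on some invariant subtree. If a group $N$ acts on a
tree $T$ and $N_e$ is the subgroup generated by the elliptic elements,
then $N_e\backslash T$ is the universal cover of $N\backslash T$, with
deck group $N/N_e$. For these facts see \cite{DD}.

Two functions are \emph{almost equal} if they differ at finitely many
points. We need the Almost Stability Theorem of Dicks and Dunwoody.

\begin{theorem}[{\cite[Thm.~III.8.5]{DD}}]\label{AST}
Let a group $H$ act on a set $E$ with finite stabilizers. Every
$H$-invariant almost equality class of functions $E\to\{0,1\}$ is the
vertex set of an $H$-tree with finite edge stabilizers.
\end{theorem}

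We use the dimension of Hilbert modules over a von Neumann algebra with
a faithful normal tracial state; see \cite{Luck}. It is additive, and
the source of an injective bounded module map has dimension at most that
of the target.

\section{Homomorphisms to truncated wreath products}\label{sparse}

In this section and the next, $F$ is free on a finite set $Y$, $K$ is
any normal subgroup of $F$, and $B=F/K$. A bar denotes the image in $B$.
It is essential that the set $R_0$ below depends only on $F$, $K$ and
$d$, and not on the size of $Q$.

\begin{lemma}\label{gap}
For every $d\geq0$ there is a finite set $R_0\subseteq K$ with the
following property. Let $X_0$ be a finite connected simplicial
$2$-complex with $\pi_1(X_0)=F/\nc{R_0}$, and let $X_B$ be its cover
with deck group $B$. Let $Q\subseteq X_B$ be a finite connected
subcomplex such that
\[
S=\{b\in B\setminus\{1\} : bQ\cap Q\neq\emptyset\}
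\]
has at most $d$ elements. Let $\beta$ be a flat labelling of $X_B$ such
that $Q$ contains every edge with non-trivial label and every triangle
containing such an edge. Then all loops in $Q$ have trivial holonomy.
\end{lemma}

\begin{proof}
\emph{Step 1: the choice of $R_0$.} Let $B$ act by shifts on
$\Omega=[0,1]^B$, with the product measure $\mu$. Consider a von Neumann
algebra $M\supseteq L^\infty(\Omega)$ with a faithful normal tracial
state extending $\mu$. Call a homomorphism $\rho$ from $F$ to the
unitary group of such an $M$ \emph{admissible} if
\[
\rho(w)1_E\rho(w)^{-1}=1_{\bar wE}
\qquad(w\in F,\ E\subseteq\Omega\text{ measurable}).
\]
Suppose that $R'\subseteq K$ is finite and $\rho(R')=1$. Let
$Z(\rho,R')$ be the space of maps $z:F\to L^2(M)$ that satisfy
$z(uv)=z(u)+\rho(u)z(v)$ and $z(R')=0$. It is the kernel of a matrix
over $M$, the Fox matrix, acting on the right Hilbert $M$-module
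$L^2(M)^Y$. Put
\[
q(R')=\sup\{\dim_M Z(\rho,R') : \rho\text{ admissible},\ \rho(R')=1\}.
\]
The crossed product $L^\infty(\Omega)\rtimes B$ shows that this set is
non-empty, and $0\le q(R')\le|Y|$. Let $q_\infty$ be the infimum of
$q(R')$ over all finite $R'\subseteq K$. Put $\epsilon=1/(2d+2)$, and
choose $R_0$ with
\begin{equation}\label{choice}
q(R_0)<q_\infty+\epsilon/2.
\end{equation}
Suppose now that some loop in $Q$ has non-trivial holonomy.

\emph{Step 2: normalizing $\beta$.} Choose a spanning tree of $Q$ that
contains a maximal forest of the graph of trivially labelled edges of
$Q$. Let $g(v)$ be the holonomy of the tree path from a fixed vertex to
$v$. For each edge $e$ of $Q$ from $u$ to $v$, replace $\beta(e)$ by
$g(u)\beta(e)g(v)^{-1}$. Trivial labels stay trivial, so the hypotheses
are preserved, and all tree edges now have trivial label. Let $L\neq1$
be the group generated by the new labels. At each vertex of $Q$, every
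element of $L$ is the holonomy of a loop in $Q$.

As $\pi_1(Q)$ is finitely generated, there is a finite set $R_1$ with
$R_0\subseteq R_1\subseteq K$ such that $\pi_1(Q)$ dies in
$P=F/\nc{R_1}$. Let $X_P$ be the cover of $X_0$ with deck group $P$.
Lift $Q$ isomorphically to $\widetilde Q\subseteq X_P$, transport
$\beta$ to $\widetilde Q$, and label all other edges of $X_P$ by $1$.
This labelling, again called $\beta$, is flat. Since $\widetilde Q$
injects into $X_B$,
\begin{equation}\label{overlap}
p\neq p',\quad p\widetilde Q\cap p'\widetilde Q\neq\emptyset
\qquad\Longrightarrow\qquad \bar p^{-1}\bar p'\in S .
\end{equation}

\emph{Step 3: a family of affine actions.} The set $S$ is symmetric, so
\[
J=\{\omega\in\Omega:\omega(1)>\omega(s)\text{ for all }s\in S\}
\]
is disjoint from $sJ$ for every $s\in S$. Also $\mu(J)\ge1/(d+1)$.

Choose an admissible $\rho$, with values in $M$, such that $\rho(R_1)=1$
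and $\dim_MZ(\rho,R_1)>q_\infty-\epsilon/2$. Let
$M'=M\,\overline\otimes\,\mathcal N(L)$, where $\mathcal N(L)$ is the
group von Neumann algebra, and let $\mathcal H=L^2(M')$. Tensoring a
matrix with $1$ does not change the dimension of its kernel. Hence
$Z=Z(\rho\otimes1,R_1)$ has $M'$-dimension greater than
$q_\infty-\epsilon/2$. For $x\in L$ put
\[
u_x=1_J\otimes x+(1-1_J)\otimes1 .
\]
Let $\mathcal H_0\subseteq\mathcal H$ be the orthogonal complement of
the vectors fixed by all the $u_x$. With the convention $1/\infty=0$,
\[
\dim_{M'}\mathcal H_0=\mu(J)(1-1/|L|)\geq\epsilon .
\]

Fix $(z,\xi)\in Z\oplus\mathcal H_0$. The groups $P$ and $L$ act on
$\mathcal H$ by the affine maps
\[
p\cdot\eta=(\rho(p)\otimes1)\eta+z(p),\qquad
\theta(x)\eta=\xi+u_x(\eta-\xi).
\]
The conjugate $p\,\theta(x)p^{-1}$ changes only the component
$1_{\bar pJ}\eta$ of $\eta$, and the change depends only on that
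component. We say that it is \emph{supported} on $\bar pJ$. Maps with
disjoint supports commute. For an oriented edge $e$ of $X_P$ define
\[
\Phi(e)=\prod_{p\in P}p\,\theta\big(\beta(p^{-1}e)\big)\,p^{-1}.
\]
A factor can be non-trivial only if $e\subseteq p\widetilde Q$. So there
are finitely many non-trivial factors, and by (\ref{overlap}) they have
disjoint supports. If $p$ contributes to some edge of a triangle, then
the triangle lies in $p\widetilde Q$. Thus different $p$ contributing to
one triangle also have disjoint supports, and flatness of $\beta$
implies that $\Phi$ is a flat labelling. Clearly
$\Phi(pe)=p\,\Phi(e)p^{-1}$.

Let $o$ be a base vertex of $X_P$. For $w\in F$ let $\gamma_w$ be the
lift, starting at $o$, of a loop representing $w$. Then
\begin{equation}\label{newaction}
w*\eta=\Phi(\gamma_w)(w\cdot\eta)
\end{equation}
is an affine action of $\pi_1(X_0)=F/\nc{R_0}$. Its linear part $\rho'$
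does not depend on $(z,\xi)$. Each $\rho'(w)$ is the product of a
unitary in $L^\infty(\Omega)\,\overline\otimes\,\mathcal N(L)$ with
$\rho(w)\otimes1$, so $\rho'$ is admissible. The translation part
$w\mapsto w*0$ defines a map
\[
\Psi:Z\oplus\mathcal H_0\longrightarrow Z(\rho',R_0).
\]
It is given by a matrix over $M'$, so it is a bounded module map.

\emph{Step 4: $\Psi$ is injective.} Suppose that the action
(\ref{newaction}) fixes $0$. A loop at $o$ is homotopic to some
$\gamma_w$ with $w$ trivial in $P$, so its $\Phi$-holonomy fixes $0$.
Hence $\sigma(v)=\Phi(\gamma)^{-1}(0)$, for any path $\gamma$ from $o$
to $v$, is well defined. It satisfies $\sigma(u)=\Phi(e)\sigma(v)$ for
an edge $e$ from $u$ to $v$. Since $\Phi(\gamma_w)^{-1}(0)=w\cdot0$, it
also satisfies $\sigma(pv)=p\cdot\sigma(v)$.

For $e\subseteq\widetilde Q$, the map $\Phi(e)$ acts on the
$J$-component as $\theta(\beta(e))$, by (\ref{overlap}). The loops of
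$\widetilde Q$ realize all of $L$. Therefore $\theta(L)$ fixes
$\sigma(v)$ for every vertex $v$ of $\widetilde Q$. By equivariance, for
any edge $e$, each factor of $\Phi(e)$ fixes the values of $\sigma$ at
the ends of $e$. So $\sigma$ is constant, equal to $\sigma(o)=0$. Thus
$z(p)=\sigma(po)=0$ for all $p$. Moreover $\theta(L)$ fixes $0$, so
$u_x\xi=\xi$ for all $x$, and $\xi=0$.

We conclude that
$q(R_0)\ge\dim Z+\dim\mathcal H_0>q_\infty+\epsilon/2$. This contradicts
(\ref{choice}).
\end{proof}

\begin{proposition}\label{stars}
For every $D\geq0$ there is a finite set $R_0\subseteq K$ with the
following property. Let $B$ act on a simplicial graph $\Delta$ of
valence at most $D$, freely on the vertices, and let
$\Lambda=\Lambda(\Delta,A)$. Let $c:F\to\Lambda\rtimes B$ be a
homomorphism that lifts $F\to B$ and kills $R_0$. Then $c(K)$ intersects
every conjugate of every $\Lambda_{\st v}$ trivially.
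\end{proposition}

\begin{proof}
Take $R_0$ from Lemma~\ref{gap} with $d=(D+1)^3$. Suppose that $k\in K$
and that $c(k)$ is conjugate in $\Lambda$ to an element $x\neq1$ of
$\Lambda_\Theta$, where $\Theta$ is a star. Since $B$ permutes the
stars, it suffices to exclude this.

Let $(E,*)$ be a pointed connected CW-complex with fundamental group
$A$. Let $W$ be the complex of tuples $(e_v)\in E^V$ for which
$\{v:e_v\neq*\}$ is a clique of $\Delta$. Then $\pi_1(W)=\Lambda$, and
$B$ acts on $W$ by permuting coordinates. Let $W_\Theta$ be the
subcomplex where all coordinates outside $\Theta$ equal $*$.

Let $X_0$ be the presentation complex of $\langle Y\mid R_0\rangle$,
with an annulus attached along one boundary circle by the word $k$. The
other boundary circle lifts to a circle $\gamma$ in $X_B$, which is
disjoint from its non-trivial translates. The homomorphism $c$ is
realized by a $B$-equivariant map $f=(f_v):X_B\to W$. To obtain it, map
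the presentation complex to the Borel construction $EB\times_BW$, lift
to the $B$-covers, and project to $W$. On the lifted annuli we choose
$f$ so that $f|_\gamma$ is a loop in $W_\Theta$ representing $x$.

Compose every $f_v$ with a fixed map $E\to E$ that is homotopic to the
identity relative to $*$ and sends a neighbourhood of $*$ to $*$. Let
$C_v$ be the closure of the set where the new $f_v$ differs from $*$. It
is contained in the set where the old $f_v$ differs from $*$. Hence
$C_v\cap C_w=\emptyset$ for distinct non-adjacent $v,w$, and
$C_v\cap\gamma=\emptyset$ for $v\notin\Theta$. Each $C_v$ is compact.
Indeed, only finitely many coordinates differ from $*$ on a given cell,
there are finitely many orbits of cells, and $B$ acts freely on $V$.

Put $C=\gamma\cup\bigcup_{v\in\Theta}C_v$. If $b\neq1$ and $bC$ meets
$C$, then $bv\in\st w$ for some $v,w\in\Theta$. There are at most $d$
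such $b$. Triangulate $X_0$ so finely that the union $Q_0$ of the closed
simplices of $X_B$ that meet $C$ also meets at most $d$ of its
non-trivial translates. Let $Q$ be the component of $Q_0$ containing
$\gamma$.

The map $(f_v)_{v\in\Theta}:X_B\to W_\Theta$ sends the complement of $C$
to the base point. It therefore defines a flat labelling by
$\Lambda_\Theta$ that is trivial on edges missing $C$. Replace the
labels outside $Q$ by $1$. The result satisfies the hypotheses of
Lemma~\ref{gap}. But $\gamma$ gives a loop in $Q$ whose holonomy is
conjugate to $x$, a contradiction.
\end{proof}

\section{Splittings over finite subgroups of bounded order}\label{splittings}

Fix an integer $k\geq1$. A \emph{$k$-graph} for a group $P$ is a
connected graph on which $P$ acts cocompactly, without inversions, and
with edge stabilizers of order at most $k$. A \emph{$k$-tree} is a
$k$-graph that is a tree. Call a subgroup $H$ \emph{large} if $|H|>k$.
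Put $\omega(H)=0$ if $H$ is large, and $\omega(H)=1/|H|$ otherwise.

For a $k$-graph $\Gamma$ let $\ell(\Gamma)$ be the number of orbits of
vertices with large stabilizer. Summing over orbits of edges and of
vertices, put
\[
w(\Gamma)=\sum_e\frac1{|P_e|}-\sum_v\omega(P_v)\ \in\ \frac1{k!}\Z,
\qquad \kappa(\Gamma)=\big(w(\Gamma),-\ell(\Gamma)\big).
\]
We order the values of $\kappa$ lexicographically. Subdividing an orbit
of edges does not change $\kappa$.

\begin{lemma}\label{collapse}
Let $\Gamma'$ be obtained from a $k$-graph $\Gamma$ by collapsing every
edge in one orbit. Then either $\kappa(\Gamma')<\kappa(\Gamma)$, or
$\kappa(\Gamma')=\kappa(\Gamma)$ and the collapse is a homotopy
equivalence. Moreover $w(\Gamma)\geq-1$ and
$\ell(\Gamma)\le1+k(w(\Gamma)+1)$.
\end{lemma}

\begin{proof}
Let $e$ be an edge of the orbit, with ends $u,v$. Let $H$ be the
stabilizer of the component of $Pe$ that contains $e$. It contains $P_u$
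and $P_v$. Put $\delta=w(\Gamma)-w(\Gamma')$.

If $u,v$ lie in one orbit, then
$\delta=1/|P_e|-\omega(P_u)+\omega(H)\geq0$. Equality forces $P_u=P_e$
and $H$ large, and then $\ell$ increases.

If $u,v$ lie in different orbits, then
\[
\delta=1/|P_e|-\omega(P_u)-\omega(P_v)+\omega(H).
\]
If $P_u=P_e$, the component is a star centred at $v$, and $H=P_v$. The
collapse is then a homotopy equivalence preserving $\kappa$. The case
$P_v=P_e$ is symmetric. Otherwise $\omega(P_u)$ and $\omega(P_v)$ are at
most $1/(2|P_e|)$, so $\delta\geq0$. Equality forces $H$ to be large and
$P_u,P_v$ not to be, and again $\ell$ increases.

Finally, $\ell$ decreases only when $u,v$ lie in different orbits and
both have large stabilizers. It then decreases by $1$, and
$\delta\geq1/k$. Collapsing all orbits in turn leaves a point, for which
$w\geq-1$ and $\ell\le1$. This gives the two bounds.
\end{proof}

\begin{lemma}\label{fold}
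Let $\Gamma$ be a $k$-graph and $T$ a $k$-tree for $P$. Suppose that
there is an equivariant map $f$ from the vertices of $\Gamma$ to those
of $T$. Then $\kappa(\Gamma)\geq\kappa(T)$, and equality implies that
$\Gamma$ is a tree.
\end{lemma}

\begin{proof}
Extend $f$ by geodesics and subdivide $\Gamma$, so that every edge maps
to an edge or a vertex. Collapse the orbits of edges that map to
vertices.

Suppose that distinct oriented edges $e_1,e_2$ have the same origin and
the same image. Let $\sim$ be the invariant equivalence relation
generated by $e_1\sim e_2$. Equivalent edges have the same origin and
image. The set $Pe_1\cup Pe_2$ contains no edge together with its
reverse, since there are no inversions in $T$.

We pass to $\Gamma/{\sim}$ in two stages. First identify the initial
halves of equivalent edges. This is a homotopy equivalence. It adds one
orbit of edges and one orbit of vertices, with the same stabilizer. That
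stabilizer fixes an edge of $T$, so it has order at most $k$, and
$\kappa$ is unchanged. Then collapse the one or two orbits of terminal
halves. The map $f$ factors through the result.

Each such fold strictly decreases $\sum_e1/|P_e|\in\frac1{k!}\Z$. So
after finitely many folds $f$ is locally injective, and identifies the
graph with an invariant subtree $T_0$ of $T$. By Lemma~\ref{collapse},
$\kappa(\Gamma)\ge\kappa(T_0)$, and equality implies that $\Gamma$ is
homotopy equivalent to $T_0$.

If $T_0\ne T$, a vertex at maximal distance from $T_0$ is a leaf, and
has the same stabilizer as its edge. Removing its orbit preserves
$\kappa$. By induction $\kappa(T_0)=\kappa(T)$.
\end{proof}

\begin{proposition}\label{elliptic}
For every $k$ there is a finite set $R_1\subseteq K$ with the following
property. Let $N$ be a normal subgroup of $F$ with
$R_1\subseteq N\subseteq K$, and let $T$ be a $k$-tree for $F/N$. Then
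$K$ is generated by elements that are elliptic in $T$.
\end{proposition}

\begin{proof}
For finite $R'\subseteq K$, let $\mathcal T(R')$ be the class of pairs
$(N,T)$, where $N$ is normal in $F$, $R'\subseteq N\subseteq K$, and $T$
is a $k$-tree for $F/N$. It contains $(K,\text{point})$. Applying
Lemma~\ref{fold} to the Cayley graph of $F/N$ gives $w(T)\le|Y|-1$. By
Lemma~\ref{collapse}, the values $\kappa(T)$ therefore lie in a finite
set independent of $R'$.

Let $m(R')$ be the largest value of $\kappa$ on $\mathcal T(R')$. It
does not increase when $R'$ grows. Choose $R_1$ with $m(R_1)$ minimal,
and let $(N,T)\in\mathcal T(R_1)$.

We first reduce to the case where $N$ is the normal closure of a finite
set. The vertex stabilizers in $F/N$ are finitely generated, since $F/N$
is finitely generated and the edge stabilizers are finite. Write each
vertex group of the quotient graph of groups as a direct limit of
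finitely presented groups along surjections. The inclusions of the edge
groups lift to all late enough terms. So $F/N$ is a direct limit, along
surjections, of finitely presented groups $P_i$ with $k$-trees $T_i$
that map equivariantly to $T$. For large $i$ the map $F\to F/N$ lifts to
a surjection $F\to P_i$ that kills $R_1$. Elements elliptic in $T_i$ are
elliptic in $T$. We may thus assume that $N=\nc{R_2}$ with $R_2$ finite.

Let $g\in K$. Choose $(N',T')\in\mathcal T(R_1\cup R_2\cup\{g\})$ with
$\kappa(T')=m(R_1)$. Then $N\subseteq N'$, and
$\Gamma=N'\backslash T$ is a $k$-graph for $P=F/N'$ with finitely
generated vertex stabilizers. Equivariantly replace each vertex $v$ of
$\Gamma$ by a copy of a $P_v$-cocompact subtree of $T'$. Attach each
incident edge at a vertex fixed by its finite stabilizer. We obtain a
$k$-graph $\Gamma^\sharp$ whose vertices map equivariantly to $T'$, and
a homotopy equivalence $\Gamma^\sharp\to\Gamma$.

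Let $N'_e$ be generated by the elements of $N'$ that are elliptic in
$T$. It is normal in $F$ and contains $N$. Pull the universal cover
$N'_e\backslash T$ of $\Gamma$ back to $\Gamma^\sharp$. This gives a
$k$-tree for $F/N'_e$ with the same quotient graph as $\Gamma^\sharp$
and isomorphic stabilizers. Hence
$\kappa(\Gamma^\sharp)\le m(R_1)=\kappa(T')$.

By Lemma~\ref{fold}, $\Gamma^\sharp$ is a tree. So $\Gamma$ is a tree,
and $N'=N'_e$. In particular $g$ is a product of elliptic elements of
$K$.
\end{proof}

\section{Wreath products: a proof of Theorem C}\label{wreath}

Write $U=\langle Y\mid R\rangle$ with $Y,R$ finite, and lift $\phi$ to
an endomorphism of $F=F(Y)$. Then $K_n=\phi^{-n}(\nc R)$ is an ascending
chain with union $K$, and $B=F/K$. Since $\phi^{-1}(K)=K$, the map
$\phi$ induces an injective endomorphism $\psi$ of $B$. We regard $c$ as
defined on $F$, and must show that $c(\phi^n(K))=1$ for large $n$.

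\begin{proof}[Proof of Theorem C]
\emph{Step 1: truncation.} Lift $c$ to a homomorphism from $F$ to
$(\ast_{b\in B}A_b)\rtimes B$. The images of the finitely many elements
of $R$ involve only factors $A_b$ with $b$ in a finite set $I$, and they
die in the direct product of those factors. Let $\Delta$ be the graph
with vertex set $B$ in which distinct $b,b'$ are adjacent when
$b^{-1}b'\in I^{-1}I$. It has finite valence $D$. With
$\Lambda=\Lambda(\Delta,A)$ we obtain a lift
\[
\hat c:F\to\Lambda\rtimes B
\]
of $c$ that kills $R$. Thus $\hat c\,\phi^n$ kills $K_n$, and it lifts
the composite $F\to B\xrightarrow{\psi^n}B$.

Let $R_0$ be given by Proposition~\ref{stars} for $D$, and fix $m$ with
$R_0\subseteq K_m$. The action of $B$ on the vertices of $\Delta$
through $\psi^m$ is free, so the proposition applies to
$\hat c\,\phi^m$. Put $H=\hat c\,\phi^m(F)$. Since
$H\cap\Lambda=\hat c\,\phi^m(K)$, we get
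\begin{equation}\label{free}
H\cap\lambda\Lambda_{\st v}\lambda^{-1}=1
\qquad(\lambda\in\Lambda,\ v\in B).
\end{equation}

\emph{Step 2: a tree for $H$.} For $v\in B$ let $T_v$ be the Bass-Serre
tree of (\ref{amalgam}), and let $o_v$ be its vertex fixed by
$\Lambda_{B\setminus\{v\}}$. The group $\Lambda\rtimes B$ acts on the
disjoint union of these trees, with $bT_v=T_{bv}$ and $bo_v=o_{bv}$ for
$b\in B$. Let $E$ be the set of all their oriented edges. The stabilizer
of an edge of $T_v$ is a conjugate of $\Lambda_{\lk v}$. So $H$ acts
freely on $E$, by (\ref{free}).

Let $\iota:E\to\{0,1\}$ take the value $1$ on the edges that point
towards the base vertex $o_v$ of their tree. It is fixed by $B$. For
$\lambda\in\Lambda$, the functions $\iota$ and $\lambda\iota$ differ on
exactly $2\sum_vd(o_v,\lambda o_v)$ edges. This number is finite, since
$\lambda$ involves finitely many factors. So the almost equality class
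of $\iota$ is $H$-invariant.

Apply Theorem~\ref{AST} and pass to a cocompact subtree. We obtain, for
some $k$, a $k$-tree $T$ for $H$ whose vertices are functions almost
equal to $\iota$.

We claim that every $h\in H\cap\Lambda$ that is elliptic in $T$ has
trivial image in $A^{(B)}$. Such an $h$ fixes a function almost equal to
$\iota$. So $\sum_vd(o_v,h^io_v)$ is bounded independently of $i$, and
$h$ is elliptic in every $T_v$. If $h\neq1$, then by (\ref{free}) it is
conjugate into $\Lambda_{B\setminus\{v\}}$, and so its image in $A_v$ is
trivial. This holds for all $v$, which proves the claim.

\emph{Step 3: conclusion.} Let $R_1$ be given by
Proposition~\ref{elliptic} for this $k$. Let $n\geq m$ be such that
$R_1\subseteq K_n$. The homomorphism $\hat c\,\phi^n$ maps $F$ into $H$.
Its kernel contains $R_1$, and lies in $K$ because $\psi^n$ is
injective. Its image acts cocompactly on a subtree of $T$, with edge
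stabilizers of order at most $k$. By Proposition~\ref{elliptic}, the
subgroup $\hat c\,\phi^n(K)$ of $H\cap\Lambda$ is generated by elements
elliptic in $T$. By the claim, $c(\phi^n(K))=1$.
\end{proof}

\section{Semistability of mapping tori}\label{tori}

\subsection{Preliminaries on the Cayley complex}

Keep the notation of Section~\ref{wreath}, and let $X$ be the Cayley
$2$-complex of (\ref{pres}). Define the \emph{height} $\chi:G\to\Z$ by
$\chi(t)=1$ and $\chi(Y)=0$. The kernel of $\chi$ is the direct limit of
$U\xrightarrow{\phi}U\xrightarrow{\phi}\cdots$. Hence the image of $F$
in $G$ is $B=F/K$, and $\ker\chi=\bigcup_it^iBt^{-i}$. If $B$ is finite,
then $G$ is virtually $\Z$ and is semistable. From now on $B$ is
infinite.

Let $X_{\geq s}$ and $X_{\le s}$ be the full subcomplexes on the
vertices of the indicated heights. For a set $C$ of vertices, let
$X\setminus C$ be the full subcomplex on the other vertices. A
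\emph{sheet} is a coset $gB$ together with its $Y$-edges. It is a copy
of the Cayley graph of $B$, and has constant height.

The \emph{upward ray} of a vertex $g$ is $g,gt,gt^2,\dots$. A path from
$g$ that reads a word $w$ in $Y$ can be \emph{pushed up}, across
$2$-cells, to the path from $gt$ that reads $\phi(w)$. Call a set of
vertices \emph{thin} if its heights are bounded above and it has
finitely many vertices of each height.

\begin{lemma}\label{upper}
(a) $X_{\geq s}$ is connected and simply connected for every $s$.

(b) Let $S$ be thin, and let $u$ lie in an infinite component of its
sheet minus $S$. Then $u$ can be joined to every $X_{\geq s}$ by a path
that avoids $S$.

(c) $X$ has one end.
\end{lemma}

\begin{proof}
(a) Any two upward rays eventually meet a common sheet, so $X_{\ge s}$
is connected. A loop can be pushed up into one sheet, where it reads a
word $w\in K$. Further pushing replaces $w$ by some
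$\phi^n(w)\in\nc R$. That loop is null-homotopic at its own height.

(b) Only finitely many vertices of the sheet have an upward ray that
meets $S$. Walk inside the component to some other vertex, and follow
its upward ray.

(c) If $S$ is finite, (b) applies to all but finitely many vertices. Now
use (a).
\end{proof}

Use $1,t,t^2,\dots$ as base ray. For finite vertex sets $C\subseteq D$,
let $A(C,D)$ be the image of $\pi_1(X\setminus D)$ in
$\pi_1(X\setminus C)$, with base points far out on this ray. As $X$ has
one end, semistability is equivalent to the Mittag-Leffler condition:
for every $C$, the group $A(C,D)$ is independent of $D$ once $D$ is
large enough. Simple connectivity at infinity means that, for every $C$,
this group is trivial for large $D$. See \cite[Ch.~16]{Geoghegan}.

\subsection{Mapping tori: a proof of Theorem A}

\begin{proof}[Proof of Theorem A]
Fix a finite vertex set $C$ and integers $a<0<h$ such that the heights
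of $C$ lie in $[a+1,h]$. Let $X'$ be the unbounded component of
$X\setminus C$. It contains $X_{\le a}$ and $X_{\geq h+1}$. Put
$A=\pi_1(X',t^{h+1})$.

\emph{Step 1: a labelling with thin support.} For each vertex $v$ of
$X'$ choose a path $p_v$ in $X'$ from $t^{h+1}$ to $v$, as follows.
If $\chi(v)\ge a$ and the upward ray of $v$ misses $C$, go inside
$X_{\geq h+1}$ to that ray and descend along it. For the other vertices
with $\chi(v)\geq a$ choose $p_v$ arbitrarily. If $\chi(v)<a$, let $p_v$
be $p_{vt}$ followed by the edge from $vt$ down to $v$.

Label an edge $e$ from $u$ to $v$ by $\alpha(e)=[p_u\,e\,p_v^{-1}]\in A$.
This labelling is flat, and the holonomy of a loop based on the base ray
above height $h$ is its class in $A$.

By Lemma~\ref{upper}(a), all labels in $X_{\geq h+1}$ are trivial. The
$t$-edge starting at $v$ has trivial label if $\chi(v)<a$, or if the
upward ray of $v$ misses $C$. A $Y$-edge has trivial label if it and its
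successive pushes up to height $h+1$ all miss $C$. At each height only
finitely many edges fail these conditions. So the endpoints of the
non-trivially labelled edges, together with $C$, form a thin set. Add to
it all finite components of its complement in each sheet, and call the
result $S$. Then $S$ is thin, with heights at most $h$.

\emph{Step 2: the labelling is a coboundary at low heights.} Write
$\alpha(v,w)$ for the holonomy of the path from $v$ that reads $w\in F$.
Let $gB$ be a sheet of height $a$. Define $c:F\to A\wr B$ by
\[
c(w)=\big(b\mapsto\alpha(gb^{-1},w)\big)\cdot\bar w .
\]
The function here has finite support by Step~1. The identity
\[
\alpha(v,ww')=\alpha(v,w)\,\alpha(v\bar w,w')
\]
shows that $c$ is a homomorphism, and $c(R)=1$ by flatness. By
Theorem~C, for large $n$ we have $\alpha(v,\phi^n(w))=1$ for all
$v\in gB$ and $w\in K$. Only finitely many sheets of height $a$ carry
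non-trivial labels, so we can fix one $n$ that works for all of them.

If $v$ has height $a-n$, then $\alpha(v,w)=\alpha(vt^n,\phi^n(w))$. So
every loop in a sheet of height $a-n$ has trivial holonomy. Hence there
is an $A$-valued function $\pi$ on the vertices of that height with
\begin{equation}\label{potential}
\alpha(e)=\pi(u)^{-1}\pi(v)\quad\text{for each edge $e$ from $u$ to $v$}.
\end{equation}
Take $\pi=1$ on the sheets where all labels are trivial. On each of the
finitely many other sheets, $\pi$ is constant on the components of the
complement of finitely many edges. So $\pi$ takes finitely many values.
Extend $\pi$ downwards by $\pi(v)=\pi(vt)$. Then (\ref{potential}) holds
throughout $X_{\le a-n}$.

\emph{Step 3: the Mittag-Leffler condition.} An \emph{excursion} is an
edge path in $X'$, of length at least $2$, whose endpoints are outside
$S$ and whose other vertices are in $S$. Let $D_0\supseteq C$ be the
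finite set of vertices of $S$ of height at least $a-n$. For finite
$D\supseteq D_0$, let $\mathcal E(D)$ be the set of holonomies of
excursions that avoid $D$.

Such excursions lie in $X_{\le a-n}$. By (\ref{potential}), the set
$\mathcal E(D)$ is finite. It decreases as $D$ grows. So there is a
finite $D_1\supseteq D_0$ with $\mathcal E(D)=\mathcal E(D_1)$ for all
finite $D\supseteq D_1$. We claim that
\[
A(C,D)=\langle\mathcal E(D_1)\rangle\qquad
\text{for all finite }D\supseteq D_1 .
\]

A based loop in $X\setminus D$ is a concatenation of excursions and of
edges that avoid $S$. The latter have trivial labels. This proves one
inclusion.

For the other, let $D'$ consist of $D$ and all finite components of the
complement of $S\cup D$ in the sheets. Only sheets that meet $D$
contribute, so $D'$ is finite. Any $x\in\mathcal E(D_1)$ is the holonomy
of an excursion that avoids $D'$. Let $s$ exceed $h$ and all heights in
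$D$. By Lemma~\ref{upper}, both endpoints of this excursion can be
joined to $t^s$ by paths that avoid $S\cup D$. These paths have trivial
holonomy. We obtain a based loop in $X\setminus D$ with holonomy $x$,
which proves the claim.

Thus $G$ is semistable at infinity, and $H^2(G,\Z G)$ is free abelian by
\cite{GM}.

\emph{Step 4: the case where $B$ has one end.} Now $\pi$ can be chosen
equal to $1$ outside a finite subset of each sheet of height $a-n$. The
map $v\mapsto vt$ embeds each sheet in a sheet one step higher, so the
same holds in all lower sheets. Also $\pi$ is constant on each component
of a sheet minus $S$, and these components are infinite. So $\pi=1$
outside $S$, and $\mathcal E(D_0)\subseteq\{1\}$. Hence $A(C,D)=1$ for
large $D$, and $G$ is simply connected at infinity.
\end{proof}

\section{An example}\label{example}

Let $U_0=\langle a,b\mid b^{-1}a^2b=a^3\rangle$. The endomorphism
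$a\mapsto a^2$, $b\mapsto b$ is surjective and not injective \cite{BS},
so the kernels of its powers strictly increase. Extend it to an
endomorphism $\phi$ of $U=U_0*F(x_1,\dots,x_r)$ by sending $x_i$ to an
arbitrary element $w_i\in U$. The mapping torus is
\[
G=\langle a,b,x_1,\dots,x_r,t\mid b^{-1}a^2b=a^3,\ t^{-1}at=a^2,\
t^{-1}bt=b,\ t^{-1}x_it=w_i\rangle .
\]
The chain $\ker\phi^n$ is still strictly increasing. So this
presentation has unbounded depth, and its base $B$ is not finitely
presented. By Theorem~A, the group $G$ is semistable at infinity for
every choice of $w_1,\dots,w_r$.

\section{\boldmath $\Sigma$-invariants}\label{sigma}

Let $G$ be finitely presented, with Cayley $2$-complex $X$, and let
$\chi:G\to\mathbb R$ be a non-zero homomorphism. Let $X_{\geq s}$ be the
full subcomplex on $\{g:\chi(g)\geq s\}$. The class $[\chi]$ of $\chi$
modulo positive scalars belongs to $\Sigma^2(G)$ if there is an integer
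$\lambda\geq0$ such that any two vertices of $X_{\geq0}$ are joined in
$X_{\geq-\lambda}$, and every loop in $X_{\geq0}$ is null-homotopic in
$X_{\geq-\lambda}$. This condition does not depend on the finite
presentation, and $\Sigma^2(G)$ is an open subset of the character
sphere \cite{Renz}.

The first step in the proof below is the usual description of the
discrete points of $\Sigma^1$ \cite{BNS}.

\begin{proposition}\label{sigmatorus}
Let $G$ be finitely presented, and let $\chi:G\to\Z$ be surjective with
$[\chi]\in\Sigma^2(G)$. Then $G$ is the mapping torus of an endomorphism
of a finitely presented group.
\end{proposition}

\begin{proof}
Choose a finite generating set $Y_0\cup\{t\}$ with $\chi(Y_0)=0$ and
$\chi(t)=1$, and a constant $\lambda$ for it. For $y\in Y_0$ the vertex
$t^{-\lambda-1}yt^{\lambda+1}$ is joined to $1$ in $X_{\geq-\lambda}$.
So for large $j$ it lies in the subgroup $B$ generated by
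$Y=\bigcup_{-\lambda\le i\le j}t^iY_0t^{-i}$. Hence
$t^{-1}Bt\subseteq B$.

Choose words $\phi(y)\in F=F(Y)$ representing $t^{-1}yt$. Modulo the
relations $t^{-1}yt=\phi(y)$, every word with $t$-exponent sum zero is
conjugate to an element of $F$. Since $G$ is finitely presented, it has
a finite presentation of the form (\ref{pres}).

Now let $X$ and $\lambda$ refer to this presentation. For $r\in R$, the
loop at $1$ that reads $\phi^{\lambda+1}(r)$ is null-homotopic in
$X_{\geq-\lambda}$. Choose $m\geq0$ such that these finitely many
null-homotopies lie at heights in $[-\lambda,m]$, and put
\[
U=F/\nc{\phi^i(R):0\le i\le m+\lambda}.
\]
In the full subcomplex on these heights, label each $y$-edge of height
$i$ by $\phi^{m-i}(y)\in U$, and each $t$-edge by $1$. This labelling is
flat. Therefore $\phi^{m+\lambda+1}(r)=1$ in $U$ for all $r\in R$. So
$\phi$ induces an endomorphism of the finitely presented group $U$, and
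$G$ is its mapping torus.
\end{proof}

\begin{proof}[Proof of Theorem B]
The set $\Sigma^2(G_0)$ is open and non-empty, and classes of characters
with image $\Z$ are dense in the character sphere. By
Proposition~\ref{sigmatorus} and Theorem~A, $G_0$ is semistable at
infinity. The group $G_0$ acts freely and cocompactly on the Cayley
$2$-complex of $G$, so $G$ is semistable too. The statement on
$H^2(G,\Z G)$ follows from \cite{GM}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} G. Baumslag, D. Solitar, \emph{Some two-generator
one-relator non-Hopfian groups}, Bull. Amer. Math. Soc. 68 (1962).

\bibitem{BF} M. Bestvina, M. Feighn, \emph{Bounding the complexity of
simplicial group actions on trees}, Invent. Math. 103 (1991).

\bibitem{BNS} R. Bieri, W. D. Neumann, R. Strebel, \emph{A geometric
invariant of discrete groups}, Invent. Math. 90 (1987).

\bibitem{Cornulier} Y. de Cornulier, \emph{Finitely presented wreath
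products and double coset decompositions}, Geom. Dedicata 122 (2006).

\bibitem{DD} W. Dicks, M. J. Dunwoody, \emph{Groups acting on graphs},
Cambridge University Press, 1989.

\bibitem{Gaboriau} D. Gaboriau, \emph{Co\^ut des relations
d'\'equivalence et des groupes}, Invent. Math. 139 (2000).

\bibitem{GT} A. Genevois, R. Tessera, \emph{A note on morphisms to
wreath products}, arXiv preprint, 2021.

\bibitem{Geoghegan} R. Geoghegan, \emph{Topological methods in group
theory}, Graduate Texts in Mathematics 243, Springer, 2008.

\bibitem{GGM} R. Geoghegan, C. Guilbault, M. Mihalik,
\emph{Non-cocompact group actions and $\pi_1$-semistability at
infinity}, Canad. J. Math. 72 (2020).

\bibitem{GM} R. Geoghegan, M. Mihalik, \emph{Free abelian cohomology of
groups and ends of universal covers}, J. Pure Appl. Algebra 36 (1985).

\bibitem{LM} F. F. Lasheras, M. Mihalik, \emph{Lifting semistability in
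finitely generated ascending HNN-extensions}, Ann. Inst. Fourier 74
(2024).

\bibitem{Linnell} P. A. Linnell, \emph{On accessibility of groups},
J. Pure Appl. Algebra 30 (1983).

\bibitem{Luck} W. L\"uck, \emph{$L^2$-invariants: theory and
applications to geometry and $K$-theory}, Springer, 2002.

\bibitem{Mih83} M. Mihalik, \emph{Semistability at the end of a group
extension}, Trans. Amer. Math. Soc. 277 (1983).

\bibitem{Mih85} M. Mihalik, \emph{Ends of groups with the integers as
quotient}, J. Pure Appl. Algebra 35 (1985).

\bibitem{Mih17} M. Mihalik, \emph{Bounded depth ascending HNN extensions
and $\pi_1$-semistability at infinity}, arXiv preprint, 2017.

\bibitem{MT} M. Mihalik, S. Tschantz, \emph{Semistability of amalgamated
products and HNN-extensions}, Mem. Amer. Math. Soc. 98 (1992).

\bibitem{Renz} B. Renz, \emph{Geometrische Invarianten und
Endlichkeitseigenschaften von Gruppen}, Dissertation, Frankfurt, 1988.

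\end{thebibliography}

\end{document}
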